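\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\Lss}{L^{ss}_{X/Y}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Uniformity of the Iitaka fibration via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pacienza's uniformity theorem for Iitaka fibrations of maximal variation, with non-uniruled base, whose generic fiber has a good minimal model. After the usual reduction to the base, we need only Nadel vanishing and a count of the roots of a Hilbert polynomial. No non-klt center is constructed or cut down. The constant is explicit, and every sufficiently large degree with non-zero plurigenus is covered.
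\end{abstract}

\maketitle

\section{Introduction}

For varieties of general type, the degree needed to make a pluricanonical map birational is controlled by the dimension alone \cite{HM,Ta,Ts}.

\begin{thm}[Hacon--McKernan, Takayama, Tsuji]
If $X$ is a smooth complex projective variety of general type, then $|mK_X|$ is birational as soon as $m$ exceeds a constant depending only on $\dim X$.
\end{thm}

When $0<\kappa(X)<\dim X$, the non-empty systems $|mK_X|$ eventually define the Iitaka fibration of $X$, and one may again ask for a uniform degree. Fujino and Mori \cite{FM} found one for $\kappa(X)=1$, depending on two invariants of the fiber. The first such result for arbitrary positive Kodaira dimension is \cite[Theorem 1.2]{Pa}. We give a simpler proof of it, in the following explicit form. Put
\[
 r(k):=\lcm\{q\geq 1 : \#(\Z/q\Z)^\times\leq k\}.
\]

\begin{thm}[Pacienza]\label{thm:main}
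Fix positive integers $n,b,k$. Let $f:X\to Y$ be an algebraic fiber space of smooth projective varieties, with $\dim X=n$, whose generic fiber $F$ has Kodaira dimension zero. Assume that:
\begin{enumerate}
\item[(i)] $Y$ is not uniruled;
\item[(ii)] the variation of $f$ is maximal;
\item[(iii)] $F$ has a good minimal model;
\item[(iv)] $b$ is the least positive integer with $|bK_F|\neq\emptyset$, and the cyclic cover of $F$ defined by the unique member of $|bK_F|$ has a smooth model with middle Betti number at most $k$.
\end{enumerate}
Then $\varphi_{mK_X}$ is birationally equivalent to $f$ for every integer
\[
 m\geq m(n,b,k):=2^{n+1}(2n+1)\,b\,r(k)
\]
such that $h^0(X,mK_X)\neq 0$.
\end{thm}

We reduce to the base as in \cite{Pa}. By the canonical bundle formula \cite{FM} and a theorem of Kawamata \cite{Ka}, hypotheses (ii)--(iv) provide a nef and big divisor on $Y$. By \cite{BDPP}, hypothesis (i) makes $K_Y$ pseudo-effective. These three results are quoted here, as they are in the earlier proofs. The remaining work is to prove a statement of the following kind.

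\begin{thm}\label{thm:adj}
Let $L$ be a nef and big divisor on a smooth projective variety $Y$ of dimension $d\geq1$. If $D$ is a divisor such that
\[
 D-2^{d+1}\bigl(K_Y+(2d+1)L\bigr)
\]
is pseudo-effective, then $\varphi_D$ is birational onto its image.
\end{thm}

The idea is to construct a generically finite map $g:Y\dra(\PP^1)^d$ one coordinate at a time. Suppose some of the coordinates have been found. On a general fiber $Z$ of the map they define, $h^0(K_Z+tL)$ is a non-constant polynomial in $t\geq 1$, so it is at least $2$ for some $t\leq 2d+1$. Two such sections lift to $Y$ by vanishing, and their ratio is the next coordinate. After $d$ steps the general fiber is finite, and the same lifting lemma separates its points.

Pacienza's proof uses Takayama's extension theorem, Campana's weak positivity theorem, log-concavity of restricted volumes, an induction on non-klt centers and a boundedness argument on Chow varieties. The simplest proof that we know in the literature is Di Cerbo's \cite{DC}. It removes most of these tools, but rests on Koll\'ar's form \cite[Theorem 6.5]{Ko97} of the Angehrn--Siu theorem \cite{AS}. That result is where the difficulty lies: it creates an isolated non-klt point by cutting down possibly singular centers, using tie-breaking, inversion of adjunction and a limiting argument at singular points. Our proof needs none of this, because the only subvarieties to which we restrict are smooth fibers. It is given in full in Sections \ref{S:ext}, \ref{S:pencils} and \ref{SS:adj}. The price is an exponential constant where Di Cerbo has a quadratic one. In particular Theorem \ref{thm:adj} is weaker than \cite[Theorem 1.3]{DC}, and only its proof is offered as new.

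The arguments of \cite{DC} and of the arXiv version of \cite{Pa} treat the degrees $m$ divisible by $b\,r(k)$. The short Lemma \ref{lem:round} lets us reach all the degrees in the statement. See \cite{Liu} for another treatment of non-divisible degrees, for varieties with good minimal models.

The ingredients of our argument are classical. Induction through a pencil of pluricanonical forms is Koll\'ar's method \cite[Theorem 4.6]{Ko86}, developed further by M.~Chen \cite{Ch}. Finding adjoint sections from the values of a Hilbert polynomial is a standard device, used for instance in \cite{De,Siu}. The point here is that the second supplies, on every successive fiber, the pencil that the first needs.

More general uniformity results are known, by much longer arguments. For divisible $m$, hypotheses (i)--(iii) were removed for Iitaka fibrations by Viehweg and Zhang \cite{VZ} when $\kappa(X)=2$, and by Birkar and Zhang \cite{BZ} in general. The recent preprints \cite{OA,UI} announce a degree depending on the dimension only. Our proof does not depend on these theorems.

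\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbf C$. Divisors are integral unless they are called $\Q$-divisors, and $\varphi_D$ is the rational map given by $|D|$. An \emph{algebraic fiber space} is a surjective morphism with connected fibers between smooth projective varieties. A \emph{modification} of a smooth projective variety $Y$ is a birational morphism $\mu:Y'\to Y$ with $Y'$ smooth and projective. The divisor $K_{Y'/Y}=K_{Y'}-\mu^*K_Y$ is then effective and exceptional.

For a surjective morphism $g=(g_1,\dots,g_j):Y\to(\PP^1)^j$ we set
\[
 S_g:=H_1+\dots+H_j,\qquad\text{where $H_i$ is a fiber of $g_i$.}
\]
Only the linear equivalence class of $S_g$ matters. We allow $j=0$, in which case the target is a point and $S_g=0$.

\subsection{Big and pseudo-effective divisors}
We write $D\preceq D'$ when $D'-D$ is pseudo-effective. This relation is preserved by pull-back to a modification, and if $D$ is big and $D\preceq D'$, then $D'$ is big. By Kodaira's lemma, a big divisor is $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor.

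\begin{thm}[{\cite[Corollary 0.3]{BDPP}}]\label{thm:bdpp}
A smooth projective variety which is not uniruled has pseudo-effective canonical divisor.
\end{thm}

\subsection{Multiplier ideals}
Let $E$ be an effective $\Q$-divisor on a smooth projective variety $Y$. About its multiplier ideal $\cI(E)\subset\cO_Y$ we use two facts: it equals $\cO_Y$ outside $\Supp E$, and it satisfies Nadel's vanishing theorem.

\begin{thm}[{\cite[Theorem 9.4.8]{La}}]\label{thm:nadel}
If $B$ is a divisor and $B-E$ is nef and big, then $H^p(Y,\cO_Y(K_Y+B)\otimes\cI(E))=0$ for all $p>0$.
\end{thm}

The case $E=0$ is Kawamata--Viehweg vanishing.

\section{Positivity of the semistable part}

In this section $f:X\to Y$ is an algebraic fiber space with $\dim Y>0$ and $\kappa(F)=0$, and $b,k$ are as in hypothesis (iv).

\subsection{The canonical bundle formula}
The next statement gathers Proposition 2.2, Corollary 2.5, Theorem 3.1 and Theorem 4.5 of \cite{FM}. For the description by thresholds see also \cite[Definition 3.4]{Fu}, and for the choice of the model see \cite[4.4]{FM} or \cite[Set-up 1.1]{VZ}.

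\begin{thm}[Fujino--Mori]\label{thm:fm}
After replacing $f$ by a birationally equivalent algebraic fiber space, there are a $\Q$-divisor $L_{X/Y}$ on $Y$, a $\Q$-divisor $R$ on $X$ and a rational function $\psi$ on $X$ with
\begin{equation}\label{eq:cbf}
 bK_X=f^*(bK_Y+L_{X/Y})+R+\divi(\psi),
\end{equation}
such that the following hold.
\begin{enumerate}
\item[(a)] For every $i>0$, the map $s\mapsto\psi^{-i}f^*s$ is an isomorphism
\[
 H^0(Y,ibK_Y+\lfloor iL_{X/Y}\rfloor)\longrightarrow H^0(X,ibK_X).
\]
\item[(b)] Let $R_+$ and $R_-$ be the positive and negative parts of $R$. Then $f_*\cO_X(\lfloor iR_+\rfloor)=\cO_Y$ for all $i>0$, and $f(\Supp R_-)$ has codimension at least $2$.
\item[(c)] For a prime divisor $P\subset Y$, let $t_P$ be the largest $t$ such that $(X,-R/b+tf^*P)$ is sub-log canonical over the generic point of $P$. Then the \emph{semistable part}
\[
 \Lss=L_{X/Y}-\sum_P b(1-t_P)P
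\]
is nef, and $r(k)\Lss$ is an integral divisor.
\end{enumerate}
\end{thm}

From now on $f$ denotes such a model.

\subsection{Maximal variation}
Recall that $f$ has maximal variation if the birational class of its geometric generic fiber cannot be defined over an algebraically closed subfield of transcendence degree less than $\dim Y$.

\begin{thm}[{Kawamata, \cite[Theorem 1.1]{Ka}}]\label{thm:kawa}
If $F$ has a good minimal model and $f$ has maximal variation, then $\Lss$ is big.
\end{thm}

Kawamata states that $\det f_*\cO_X(mK_{X/Y})$ is big for some $m>0$. To obtain the form above, apply this to a fiber space $X'\to Y'$ which is semistable in codimension one and comes from a finite base change $\pi:Y'\to Y$. There $L_{X'/Y'}=\pi^*\Lss$ by \cite[Corollary 2.5]{FM}.

\subsection{Degrees which are not divisible}
Part (2) of the next lemma is a version of Viehweg's base change inclusion for direct images \cite[\S3]{Vi}; compare also \cite[Lemma 1.2(6)]{VZ}.

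\begin{lem}\label{lem:round}
\begin{enumerate}
\item If $m>0$ and $h^0(X,mK_X)\neq0$, then $b$ divides $m$.
\item We have $\lfloor L_{X/Y}\rfloor\geq\Lss$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restricting to $F$ gives some $G'\in|mK_F|$. Let $G\in|bK_F|$. Since $\kappa(F)=0$, we have $bG'=mG$. Write $m=ib+c$ with $0\leq c<b$. Then $G'-iG=\frac cbG$ is an effective integral divisor in $|cK_F|$, so $c=0$ by the minimality of $b$.

(2) Let $P\subset Y$ be a prime divisor and $\ell$ its coefficient in $L_{X/Y}$. Consider the components of $f^*P$ which dominate $P$. By Theorem \ref{thm:fm}(b), none of them occurs in $R_-$. They do not all occur in $R_+$, since otherwise $f_*\cO_X(\lfloor iR_+\rfloor)$ would contain functions with a pole along $P$ for large $i$. So one of them, say $Q$, has coefficient zero in $R$. Let $u$ be its multiplicity in $f^*P$.

The coefficient of $Q$ in \eqref{eq:cbf} shows that $u\ell\in\Z$. Its coefficient in $-R/b+t_Pf^*P$ shows that $ut_P\leq1$. Hence
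\[
 \ell-\lfloor\ell\rfloor\leq1-\frac1u\leq1-t_P\leq b(1-t_P).\qedhere
\]
\end{proof}

\section{Extension of adjoint forms from a fiber}\label{S:ext}

We use one lifting statement, a routine consequence of vanishing.

\begin{lem}\label{lem:ext}
Let $Y$ be a smooth projective variety, $g:Y\to(\PP^1)^j$ a surjective morphism, and $Z$ the fiber over a regular value of $g$. Let $B$ be a divisor and $E$ an effective $\Q$-divisor such that $B-E$ is nef and big and $Z\cap\Supp E=\emptyset$. Then the restriction map
\[
 H^0(Y,K_Y+S_g+B)\longrightarrow H^0(Z,K_Z+B|_Z)
\]
is surjective.
\end{lem}

\begin{proof}
The smooth, possibly disconnected, fiber $Z$ is a complete intersection $H_1\cap\dots\cap H_j$ of fibers of the $g_i$, and $(K_Y+S_g)|_Z\sim K_Z$. Tensor the Koszul resolution of $\cO_Z$ with
\[
 \cF:=\cO_Y(K_Y+S_g+B)\otimes\cI(E).
\]
The result is still exact, because $\cF$ is invertible near $Z$, and away from $Z$ the Koszul complex is locally split. We get
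\[
 0\to C_j\to\dots\to C_1\to\cF\to\cO_Z(K_Z+B|_Z)\to0,
\]
where $C_p$ is the direct sum, over the subsets $I\subset\{1,\dots,j\}$ with $p$ elements, of the sheaves
\[
 \cO_Y\Bigl(K_Y+B+\sum_{i\notin I}H_i\Bigr)\otimes\cI(E).
\]
The $H_i$ are nef, so $H^p(Y,C_p)=0$ for all $p\geq1$ by Theorem \ref{thm:nadel}. Therefore $H^0(Y,\cF)$ maps onto $H^0(Z,K_Z+B|_Z)$. As $\cF$ is a subsheaf of $\cO_Y(K_Y+S_g+B)$, the lemma follows.
\end{proof}

\section{Bounding a generically finite map}\label{S:pencils}

Let $Y$, $d$ and $L$ be as in Theorem \ref{thm:adj}. We keep the letter $L$ for its pull-back to any modification $\mu:Y'\to Y$, and we set
\begin{equation}\label{eq:A}
 A_Y:=K_Y+(2d+1)L,\qquad\text{so that}\qquad A_{Y'}=\mu^*A_Y+K_{Y'/Y}.
\end{equation}

\begin{prop}\label{prop:key}
For $0\leq j\leq d$ there are a modification $Y'$ of $Y$ and a surjective morphism $g:Y'\to(\PP^1)^j$ such that
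\[
 S_g\preceq(2^j-1)A_{Y'}.
\]
\end{prop}

\begin{proof}
For $j=0$ take the constant map. Suppose that $g$ has been found for some $j<d$, and rename its source $Y$. Let $Z$ be a general fiber of $g$, and let $W$ be a connected component of $Z$. It is smooth of dimension $d-j\geq1$. Write $L$ as ample plus effective. Since $Z$ is general, $W$ is not contained in the support of the effective part, so $L|_W$ is nef and big.

By Riemann--Roch, $p(t):=\chi(W,K_W+tL|_W)$ is a polynomial of degree $d-j$, and by Kawamata--Viehweg vanishing $p(t)=h^0(W,K_W+tL|_W)$ for integers $t\geq1$. Being non-constant, $p$ takes each of the values $0$ and $1$ at most $d$ times. Hence
\[
 h^0(W,K_W+tL|_W)\geq2\qquad\text{for some }t\in\{1,\dots,2d+1\}.
\]
Take two independent sections and extend them by zero to the other components of $Z$. By Lemma \ref{lem:ext}, with $B=tL$ and $E=0$, they lift to
\[
 s_0,s_1\in H^0(Y,K_Y+S_g+tL).
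\]
The rational function $h=s_1/s_0$ restricts to a non-constant function on $W$. At a general point of $W$ the map $g$ is a submersion, $h$ is regular, and the differential of $h|_W$ is non-zero. So $(g,h):Y\dra(\PP^1)^{j+1}$ has rank $j+1$ there, and is dominant.

Let $\mu:Y'\to Y$ be a modification on which $(g,h)$ becomes a morphism $g'$. A fiber $H$ of $h\circ\mu$ is a member of the moving part of the pencil spanned by $\mu^*s_0$ and $\mu^*s_1$, so
\[
 H\preceq\mu^*(K_Y+S_g+tL)\preceq\mu^*(S_g+A_Y).
\]
Using the inductive hypothesis and then \eqref{eq:A}, we conclude that
\[
 S_{g'}\sim\mu^*S_g+H\preceq\mu^*(2S_g+A_Y)\preceq(2^{j+1}-1)\mu^*A_Y\preceq(2^{j+1}-1)A_{Y'}.\qedhere
\]
\end{proof}

\section{Point separation}

\subsection{Proof of Theorem \ref{thm:adj}}\label{SS:adj}
Let $\mu:Y'\to Y$ and $g:Y'\to(\PP^1)^d$ be given by Proposition \ref{prop:key} with $j=d$. The divisor $D'=\mu^*D+2^{d+1}K_{Y'/Y}$ has the same sections as $D$, and $D'\succeq2^{d+1}A_{Y'}$ by \eqref{eq:A}. So we may replace $(Y,D)$ by $(Y',D')$.

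Since $0\preceq S_g\preceq(2^d-1)A_Y$, the divisor $A_Y$ is pseudo-effective. Hence
\[
 B:=D-K_Y-2S_g\ \succeq\ 2A_Y-K_Y\ =\ A_Y+(2d+1)L
\]
is big. Choose an effective $\Q$-divisor $E$ with $B-E$ ample. Let $U\subset(\PP^1)^d$ be the set of regular values of $g$ lying outside $g(\Supp E)$. It is open and dense, because $\dim\Supp E<d$.

Take distinct points $x,y\in g^{-1}(U)$, and let $Z$ be the finite fiber through $x$. As $K_Y+S_g+B=D-S_g$, Lemma \ref{lem:ext} gives a section $s$ of $D-S_g$ which is non-zero at $x$ and vanishes at the other points of $Z$. As $\cO(1,\dots,1)$ is very ample on $(\PP^1)^d$, there is a section $s'$ of $S_g$ which is non-zero at $x$, and which vanishes at $y$ if $y\notin Z$. Then $ss'\in H^0(Y,D)$ vanishes at $y$ and not at $x$.

Thus $\varphi_D$ is defined and injective on the dense open set $g^{-1}(U)$, so it is birational onto its image. \qed

\begin{rmk}
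Suppose that $K_Y$ is pseudo-effective, and that $M$ is a nef and big $\Q$-divisor with $\nu M$ integral. Taking $L=\nu M$, we find that $|m(K_Y+M)|$ is birational for every multiple $m\geq2^{d+1}(2d+1)\nu$ of $\nu$. This recovers \cite[Theorem 1.3]{Pa}.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}
Let $m\geq m(n,b,k)$ with $h^0(X,mK_X)\neq0$, and put $d=\dim Y\leq n$ and $r=r(k)$. If $d=0$, then $h^0(X,mK_X)=1$ and both maps are constant. Assume $d\geq1$.

The hypotheses and the conclusion depend only on the birational class of $f$, so we may take the model of Theorem \ref{thm:fm}. The divisor $L:=r\Lss$ is integral and nef by Theorem \ref{thm:fm}(c), and big by Theorem \ref{thm:kawa}. By Lemma \ref{lem:round}(1) we can write $m=ib$. Set
\[
 D:=mK_Y+\lfloor iL_{X/Y}\rfloor .
\]
Lemma \ref{lem:round}(2) gives $\lfloor iL_{X/Y}\rfloor\geq i\lfloor L_{X/Y}\rfloor\geq\frac m{br}L$, and therefore
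\[
 D-2^{d+1}\bigl(K_Y+(2d+1)L\bigr)\ \geq\ (m-2^{d+1})K_Y+\Bigl(\frac m{br}-2^{d+1}(2d+1)\Bigr)L.
\]
Both coefficients on the right are non-negative by the choice of $m(n,b,k)$, and $K_Y$ is pseudo-effective by Theorem \ref{thm:bdpp}. So Theorem \ref{thm:adj} applies, and $\varphi_D$ is birational onto its image. By Theorem \ref{thm:fm}(a) we have $\varphi_{mK_X}=\varphi_D\circ f$, which is thus birationally equivalent to $f$. \qed

\end{document}
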